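\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Alg}{\mathrm{C}^*}
\newcommand{\Roe}{\mathrm{C}^*_{\mathrm{u}}}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HS}{HS}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inpro}[1]{\langle#1\rangle}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

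\title[Exactness, property A and square-summable kernels]{$\mathrm{C}^*$-exactness and property A via square-summable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nishikawa proved that a permutation representation, or more generally a set of partial translations, generates an exact $\Alg$-algebra precisely when the associated coarse space has property A. We give a short direct proof. A completely positive map out of a matrix algebra yields a positive definite kernel with uniformly square-summable columns, and the cube of such a kernel can be cut down to a kernel of controlled support.
\end{abstract}
\maketitle

\section{Introduction}
Yu's \emph{property A}~\cite{Yu00} is a weak form of amenability for metric spaces and coarse spaces. For a uniformly locally finite (\emph{ulf}) metric space $X$, it is equivalent to nuclearity of the uniform Roe algebra $\Roe(X)$ by~\cite[Theorem 5.3]{STY02}. Sako showed that exactness, or even local reflexivity, of $\Roe(X)$ is already sufficient~\cite{Sak20}.

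For a discrete group, one can test a much smaller algebra. Following work of Guentner and Kaminker~\cite{GK02} and of Higson and Roe~\cite{HR00}, Ozawa showed that property A is equivalent to exactness of the reduced group $\Alg$-algebra~\cite{Oza00}. Brodzki, Niblo and Wright studied the corresponding question for algebras of partial translations~\cite{BNW07}. Nishikawa settled the general case as follows.

\begin{thmA}[Main Theorem, \cite{Nis24}]\label{thm:A}
Let $X$ be a set and $\Ga$ a set of partial translations on $X$. The coarse structure generated by $\Ga$ has property A if and only if $\Alg(\Ga)\subset\IB(\ell_2X)$ is exact.

In particular, if a discrete group $\Ga$ acts on $X$ with permutation representation $\lambda_X$, then property A of the Schreier graph $\abs{\Ga\acts X}$ is equivalent to exactness of $\Alg(\lambda_X(\Ga))$.
\end{thmA}

The aim of this note is to give a simpler proof. No countability, finite generation or transitivity is assumed.

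The substance of the theorem is that exactness implies property A. The only earlier proof known to us is that of~\cite{Nis24}, which develops the method of~\cite{Sak20}; recent applications such as~\cite{Bas26} quote the result from there. That proof argues by contradiction. It starts from the non-compact ghost of Roe and Willett~\cite{RW14}, whose existence rests on the equivalence of property A with operator norm localization~\cite{Sak14}. It then regularizes a sequence of weights, builds a representation on an ultrapower of Hilbert--Schmidt operators, and approximates a state by the Hahn--Banach theorem. Further reductions handle infinitely generated groups and partial translations.

We need none of these steps. As in~\cite{Oza00}, we start from an approximate factorization $\psi\circ\vp$ of the inclusion $\Alg(\Ga)\subset\IB(\ell_2X)$ through a matrix algebra, and write down a kernel that witnesses property A. The introduction of~\cite{Nis24} doubts that this route works for general actions. Indeed, Ozawa's kernel uses the unique group element that carries $y$ to $x$, and nothing obvious replaces it when there are stabilizers. Our observation is that polar decomposition in the Stinespring dilation of $\psi$ supplies a replacement. The resulting kernel need not have controlled support, but its columns are uniformly square-summable (Lemma~\ref{lem:kernel}), and this is enough (Lemma~\ref{lem:cut}).

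The tools in the two lemmas are familiar. The trace inequality in the first is a relative of the Powers--St{\o}rmer inequality~\cite{PS70}, which plays a similar role for amenable traces~\cite[Section 6.2]{BO08}. The second approximates the square root of a positive kernel as in~\cite{Oza00}, after a Schur test as in~\cite{GK04}. It does so in the algebra of matrix-finite operators~\cite{Man19}, which is the uniform Roe algebra of the maximal ulf coarse structure~\cite{BFV20}. Finally it splits sets of bounded size into connected components, the device behind the monotonicity of asymptotic dimension under regular maps~\cite{BST12}.

The model case considered in~\cite{Nis24} shows why square-summability is the right condition.

\begin{ex}[Box space]
Let $X=\bigsqcup_mX_m$ with $X_m=\Ga/\Lambda_m$, where the $\Lambda_m$ are decreasing normal subgroups of finite index with trivial intersection. Suppose that $\Alg(\lambda_X(\Ga))$ is exact, and let $F\subset\Ga$ be finite. Lemma~\ref{lem:kernel} will provide a positive definite kernel $k\colon X\times X\to[0,1]$ such that $k(gx,x)$ is uniformly close to $1$ for $g\in F$, and $\sum_xk(x,y)^2\leq C$ for all $y$. The averages
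\[f_m(g):=\abs{X_m}^{-1}\sum_{x\in X_m}k(gx,x)\]
are positive definite functions on $\Ga$. By convexity, $\sum_{g\in K}f_m(g)^2\leq C$ whenever $K\subset\Ga$ injects into $X_m$. A pointwise cluster point of $(f_m)$ is therefore a positive definite function in $\ell_2\Ga$ that is close to $1$ on $F$. By the theorems of Godement and Hulanicki, $\Ga$ is amenable. For general $X$, Lemma~\ref{lem:cut} takes the place of this averaging.
\end{ex}

\section{Preliminaries}
\subsection{Definitions}
Inner products are linear in the second variable, and $a(x,y):=\inpro{\delta_x,a\delta_y}$ for $a\in\IB(\ell_2X)$. We abbreviate ``unital completely positive'' to \emph{ucp}.

A \emph{coarse structure} $\cE$ on $X$ is a family of subsets of $X\times X$, called \emph{controlled}, that contains the diagonal and is closed under subsets, finite unions, inverses and composition. We write $E^N$ for the $N$-fold composition of $E$. The structure is \emph{ulf} if $\sup_y\abs{\{x:(x,y)\in E\}}<\infty$ for each $E\in\cE$.

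A \emph{partial translation} is a bijection $\gamma$ between two subsets of $X$. We identify it with the partial isometry on $\ell_2X$ whose matrix is the indicator function of $\graph\gamma:=\{(\gamma y,y):y\in\operatorname{dom}\gamma\}$. Given a set $\Ga$ of partial translations, a \emph{word} is a finite product of elements of $\Ga$ and their adjoints, the empty product being $1$. Words are again partial translations, and their closed linear span is $\Alg(\Ga)+\IC1$. The coarse structure \emph{generated by} $\Ga$ consists of the sets that can be covered by the graphs of finitely many words; it is ulf. For a group action, the coarse space generated by $\lambda_X(\Ga)$ is the \emph{Schreier graph} $\abs{\Ga\acts X}$.

\subsection{Property A and exactness}
We use both notions in standard equivalent forms. For the first, see~\cite[Theorem 3]{BNW07} in the metric case and~\cite[Theorem 3.1]{Sak13} in general.

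\begin{thm}\label{thm:propA}
Each of the following is equivalent to property A of a ulf coarse space $(X,\cE)$.
\begin{enumerate}
\item For all $E\in\cE$ and $\ve>0$, there is a positive definite kernel $k\colon X\times X\to\IC$ with controlled support such that $\abs{1-k}<\ve$ on $E$.
\item For all $E\in\cE$ and $\ve>0$, there are unit vectors $\eta_x\in\ell_2X$ such that $\{(z,x):\eta_x(z)\neq0\}$ is controlled and $\norm{\eta_x-\eta_y}<\ve$ for $(x,y)\in E$.
\end{enumerate}
\end{thm}

The second is the equivalence of exactness and nuclear embeddability; see~\cite{Kir95} and~\cite[Sections 2.2, 2.3 and Theorem 3.9.1]{BO08}. In~\cite{BO08}, nuclear embeddability serves as the definition of exactness.

\begin{thm}\label{thm:exact}
A $\Alg$-algebra $A\subset\IB(\cH)$ containing $1_\cH$ is exact if and only if, for every finite $F\subset A$ and $\ve>0$, there are ucp maps $\vp\colon A\to\IM_n$ and $\psi\colon\IM_n\to\IB(\cH)$ with $\norm{\psi(\vp(a))-a}<\ve$ for $a\in F$.
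\end{thm}

Recall also that adjoining a unit does not affect exactness.

\section{Proof of Main Theorem}
\subsection{Notations}
We write $\norm{\cdot}_2$ for the Hilbert--Schmidt norm, and $\HS(\cH,\IC^n)$ for the Hilbert space of operators $\cH\to\IC^n$ with inner product $\inpro{a,b}=\Tr(a^*b)$.

Powers of a kernel are taken entrywise; by the Schur product theorem they preserve positive definiteness. By the Schur test, a symmetric matrix with non-negative entries and column sums at most $M$ defines an operator of norm at most $M$.

An operator on $\ell_2X$ is \emph{matrix-finite} if, for some $N$, each of its rows and columns has at most $N$ non-zero entries. These operators form a $*$-algebra, so their norm closure $\cM$ is a $\Alg$-algebra.

\subsection{Proof}
Neither of the two lemmas refers to $\Ga$.

\begin{lem}\label{lem:kernel}
For every ucp map $\psi\colon\IM_n\to\IB(\ell_2X)$, there is a positive definite kernel $k\colon X\times X\to[0,1]$ such that
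\begin{enumerate}
\item $\abs{\psi(c)(x,y)}^2\leq k(x,y)$ for all $x,y\in X$ and all contractions $c\in\IM_n$;
\item $\sum_xk(x,y)^2\leq n^4$ for all $y\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Every unital representation of $\IM_n$ is equivalent to left multiplication on some $\HS(\cH,\IC^n)$. So Stinespring's theorem gives unit vectors $a_x\in\HS(\cH,\IC^n)$ with
\[\psi(c)(x,y)=\Tr(a_x^*ca_y).\]
Let $a_x=u_xh_x$ be the polar decomposition. Thus $h_x=u_x^*a_x$ is a positive finite rank operator on $\cH$ with $\norm{h_x}_2=1$. Define
\[k(x,y):=\inpro{h_x,h_y}=\norm{h_x^{1/2}h_y^{1/2}}_2^2.\]
This kernel is positive definite and takes values in $[0,1]$.

(1) With the contraction $d:=u_x^*cu_y$, we have
\[\psi(c)(x,y)=\Tr(h_xdh_y)=\inpro{h_x^{1/2}h_y^{1/2},\,h_x^{1/2}dh_y^{1/2}}.\]
Two applications of the Cauchy--Schwarz inequality give
\[\abs{\psi(c)(x,y)}^2\leq k(x,y)\Tr(d^*h_xdh_y)\leq k(x,y)\norm{d^*h_xd}_2\norm{h_y}_2\leq k(x,y).\]

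(2) Let $e_{ij}$ be the matrix units of $\IM_n$. The entries of the contraction $u_xu_y^*\in\IM_n$ have modulus at most $1$, so
\[k(x,y)=\Tr(a_x^*u_xu_y^*a_y)=\psi(u_xu_y^*)(x,y)\leq\sum_{i,j}\abs{\psi(e_{ij})(x,y)}.\]
Hence $\norm{k(\,\cdot\,,y)}_{\ell_2X}\leq\sum_{i,j}\norm{\psi(e_{ij})\delta_y}\leq n^2$.
\end{proof}

\begin{lem}\label{lem:cut}
Let $k\colon X\times X\to[0,1]$ be a positive definite kernel with $C:=\sup_y\sum_xk(x,y)^2<\infty$. Let $E\subset X\times X$ be symmetric and contain the diagonal, and let $\ve>0$. Then there is a positive definite kernel $k'$, supported in $E^N$ for some $N$, such that $\abs{k'-k^3}<\ve$ on $E$.
\end{lem}

\begin{proof}
The symmetric kernel $k^3$ has column sums at most $C$, so it is the matrix of a bounded positive operator $T$. Given $\delta>0$, discard the entries where $k<\delta$. The discarded part has column sums at most $C\delta$, hence norm at most $C\delta$. What remains has at most $C/\delta^2$ non-zero entries in each row and column. Therefore $T\in\cM$. Approximating $T^{1/2}\in\cM$, we obtain a matrix-finite operator $b$ with $\norm{b^*b-T}<\ve$.

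Choose $N\geq1$ so that all the sets $S_z:=\{x:b(z,x)\neq0\}$ have at most $N$ elements. Regard $S_z$ as a graph with edge set $E\cap(S_z\times S_z)$, and let $\cP_z$ be its set of connected components. Define
\[k'(x,y):=\sum_{z\in X}\sum_{D\in\cP_z}\overline{b(z,x)}1_D(x)\;b(z,y)1_D(y).\]
For fixed $x,y$ this is a finite sum, and each summand is a positive definite kernel. So $k'$ is positive definite.

If $k'(x,y)\neq0$, then $x$ and $y$ lie in a common component $D$, and $(x,y)\in E^N$ because $\abs{D}\leq N$. If $(x,y)\in E$, then $x$ and $y$ lie in the same component of every $S_z$ that contains both. In this case
\[k'(x,y)=\sum_z\overline{b(z,x)}b(z,y)=(b^*b)(x,y),\]
which differs from $T(x,y)=k(x,y)^3$ by less than $\ve$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Suppose that $\Alg(\Ga)$ is exact, so that $A:=\Alg(\Ga)+\IC1$ is exact too. Let $E$ be a controlled set and $0<\ve<1$. We may assume that $E$ is symmetric and contains the diagonal. Cover $E$ by the graphs of a finite set $F\subset A$ of words. Take $\vp$ and $\psi$ from Theorem~\ref{thm:exact}, and let $k$ be the kernel that Lemma~\ref{lem:kernel} attaches to $\psi$.

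If $(x,y)\in E$, then $w(x,y)=1$ for some $w\in F$. Since $\vp(w)$ is a contraction,
\[1\geq k(x,y)\geq\abs{\psi(\vp(w))(x,y)}^2>(1-\ve)^2.\]
Lemma~\ref{lem:cut} now gives a positive definite kernel $k'$, supported in a controlled set $E^N$, with
\[\abs{1-k'}<1-(1-\ve)^6+\ve\leq7\ve\quad\text{on }E.\]
By Theorem~\ref{thm:propA}, $X$ has property A.

The converse is the well-known direction: property A makes $\Roe(X)$ nuclear, so its subalgebra $\Alg(\Ga)$ is exact. The appendix recalls the short argument. The statement about group actions is the special case of the set of partial translations $\lambda_X(\Ga)$.
\end{proof}

\begin{rem}
In deducing property A, we used only that $w$ is a contraction with $\abs{w(x,y)}=1$ on its graph. That implication therefore remains valid when the non-zero matrix entries of the generators are multiplied by arbitrary scalars of modulus one.
\end{rem}

\begin{rem}
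Any ulf coarse structure is generated by the partial translations with controlled graph, and these belong to $\Roe(X)$. So the argument also proves Sako's theorem that exactness of $\Roe(X)$ implies property A. It does not give the stronger assertion about local reflexivity of $\Roe(X)$, which is not part of Theorem~\ref{thm:A}; for that, see~\cite{Sak20,Nis24}.
\end{rem}

\section{Appendix}
For completeness we include the standard proof of the easy implication, following~\cite[Proposition 11.41]{Roe03} and~\cite[Theorem 4.2]{Sak13}.

\begin{prop}
If the coarse structure generated by a set $\Ga$ of partial translations has property A, then $A=\Alg(\Ga)+\IC1$ is exact.
\end{prop}

\begin{proof}
Let $F$ be a finite set of words and $\ve>0$. Apply Theorem~\ref{thm:propA}\,(2) to the union of their graphs. The sets $R_z:=\{x:\eta_x(z)\neq0\}$ have uniformly bounded size. Hence $B:=\prod_z\IB(\ell_2R_z)$ is a finite direct sum of algebras of the form $\ell_\infty(I)\otimes\IM_j$, and is nuclear. Let $\Phi\colon A\to B$ be given by the compressions to the spaces $\ell_2R_z$, and define an isometry $V\colon\ell_2X\to\bigoplus_z\ell_2R_z$ by $V\delta_x:=(\eta_x(z)\delta_x)_z$. Then
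\[(V^*\Phi(a)V)(x,y)=\inpro{\eta_x,\eta_y}\,a(x,y).\]
For $w\in F$, the operator $V^*\Phi(w)V-w$ has at most one non-zero entry in each row and column, of modulus less than $\ve$. Its norm is therefore at most $\ve$. Since the words span a dense subspace of $A$, the inclusion $A\subset\IB(\ell_2X)$ is a point-norm limit of ucp maps that factor through nuclear algebras. Theorem~\ref{thm:exact} shows that $A$ is exact.
\end{proof}

\end{document}
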